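\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Sobolev solvability without weak uniqueness]
{On the failure of weak uniqueness for diffusion processes
whose operators are invertible in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

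\begin{document}

\begin{abstract}
For any $d\geq2$ and $p_0<d+1$ we construct a bounded, uniformly
nondegenerate diffusion matrix such that the associated parabolic
equation is uniquely solvable in $W^{1,2}_p$, with the usual estimate,
for all $p\in(1,p_0]$, while the associated It\^o equation has
solutions with different distributions. For $d\geq3$ and $p_0<d$ the
matrix can be taken independent of time and divergence free. Both
ranges are sharp. This answers a question of Krylov. It also shows
that a unique ``good'' Green's function can coexist with Green's
functions which are not ``good''.
\end{abstract}

\maketitle

\section{Introduction}

Points of $\bR^{d+1}$ are written as $(t,x)$, where $t\in\bR$ and
$x=(x^1,\dots,x^d)$. The symbols $\partial_t$, $D_i$, $D_{ij}$ denote
partial derivatives, and $D$, $D^2$ denote the gradient and the Hessian
in $x$. We put $p'=p/(p-1)$, $L_p=L_p(\bR^{d+1})$, and
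$$
W^{1,2}_p=\{u:\ u,Du,D^2u,\partial_tu\in L_p\}.
$$
Let $\bS_\delta$ be the set of symmetric $d\times d$ matrices with
eigenvalues in $[\delta,\delta^{-1}]$. By a \emph{diffusion matrix} we
mean a Borel function $a:\bR^{d+1}\to\bS_\delta$ with some $\delta>0$.
It defines the parabolic equation
\begin{equation}\label{pde}
\lambda u-Lu=f,\qquad L=L_a=\partial_t+a^{ij}D_{ij},
\end{equation}
and the It\^o equation
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sqrt{2a(t_0+s,x_s)}\,dw_s,\qquad t\geq0.
\end{equation}
The latter always has solutions on suitable probability spaces.
\emph{Weak uniqueness} means that, for each $(t_0,x_0)$, they all have
the same distribution.

The standard proof of weak uniqueness, going back to Stroock and
Varadhan \cite{SV}, solves \eqref{pde} in $W^{1,2}_p$ and applies
It\^o's formula to the solution. For general $a$ this is legitimate if
$p\geq d+1$. For some classes of discontinuous coefficients, however,
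solvability is available only for smaller $p$. One such class was found
by Dong and Krylov \cite{DK}, with $p$ slightly greater than $2$. For
these coefficients Krylov \cite{Kr19} proved conditional uniqueness:
there is only one distribution among the ``good'' solutions of
\eqref{sde}, whose Green's functions have the integrability needed for
It\^o's formula. Conditional theorems also occur in the theory of
singular drifts, see \cite{Kr26}. In \cite{Kr19} Krylov asked whether
weak uniqueness can really fail when \eqref{pde} is uniquely solvable
in a space containing $C_0^\infty$.

We show that it can. It can fail even if \eqref{pde} is uniquely
solvable in $W^{1,2}_p$ for all $p\in(1,p_0]$ at once, where $p_0$ is
any prescribed number less than $d+1$. For time-independent
coefficients the same is true of the elliptic equation with $p_0<d$,
and the operator can in addition be self-adjoint. So the exponents
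$d+1$ and $d$ in the classical argument cannot be lowered at all. Our
examples are not claimed to satisfy the structural assumptions of
\cite{DK,Kr19}, and we assert nothing about that particular class,
except that weak uniqueness for it cannot be deduced from solvability
alone.

The first examples of weak nonuniqueness, for $d\geq3$, are due to
Nadirashvili \cite{Na} and Safonov \cite{Sa}. As far as we know, no
Sobolev solvability has been established for them. From these papers we
take the idea of producing, by repeated homogenization, two sequences
of coefficients with a common limit whose processes stay apart. We
organize the homogenization by laminates, as in convex integration
\cite{MS,CFM,AFS}. Laminates of Hessians were recently used in
\cite{CTW,DL,LST} to \emph{disprove} estimates for nondivergence
equations. Here we laminate pairs of coefficient vectors, and the main
task is to \emph{prove} an estimate, for all functions and uniformly
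over infinitely many scales. This is done by removing the scales one at
a time, with the help of the $L_p$-theory for coefficients measurable
in one variable \cite{Kr07,KK,Do1,Do2}. A special laminate
(Lemma \ref{tree}) makes the resulting losses summable.

\section{Main results}

We say that $a$ has property $(S_p)$ if there are $\lambda_0$ and $N$
such that, for all $\lambda\geq\lambda_0$, the operator $\lambda-L$
maps $W^{1,2}_p$ onto $L_p$, and for all $u\in W^{1,2}_p$
\begin{equation}\label{est}
\lambda\|u\|_{L_p}+\sqrt\lambda\|Du\|_{L_p}+\|D^2u\|_{L_p}
+\|\partial_tu\|_{L_p}\leq N\|\lambda u-Lu\|_{L_p}.
\end{equation}
If $a$ is independent of $t$, property $(E_p)$ is the same statement
for $a^{ij}D_{ij}$ acting from $W^2_p(\bR^d)$ to $L_p(\bR^d)$.

\begin{theorem}\label{thmI}
Let $d\geq2$ and $p_0\in(1,d+1)$. There is a diagonal diffusion matrix
$a(t,x)$, equal to the unit matrix outside a bounded set and infinitely
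differentiable outside a compact set of measure zero, such that

(i) property $(S_p)$ holds for every $p\in(1,p_0]$;

(ii) equation \eqref{sde} with $(t_0,x_0)=(0,0)$ has two solutions with
different distributions of $x_1$.
\end{theorem}

\begin{theorem}\label{thmII}
Let $d\geq3$ and $p_0\in(1,d)$. There is a diffusion matrix $a(x)$,
equal to the unit matrix outside a ball and infinitely differentiable
outside a compact set of measure zero, such that $D_ia^{ij}=0$ in the
sense of distributions and

(i) properties $(S_p)$ and $(E_p)$ hold for every $p\in(1,p_0]$;

(ii) equation \eqref{sde} with $x_0=0$ has two solutions with different
distributions.
\end{theorem}

\begin{remark}
Take $p_0\geq2$ in Theorem \ref{thmII}. Then
$a^{ij}D_{ij}=D_ia^{ij}D_j$ is symmetric on $W^2_2(\bR^d)$. By $(E_2)$
it is self-adjoint on this domain and essentially self-adjoint on
$C_0^\infty(\bR^d)$. Nevertheless, its martingale problem is not well
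posed.

The restrictions on $d$ are necessary, since weak uniqueness always
holds for $d=1$, and for $d=2$ if $a$ is independent of $t$ (see
\cite[Section 7.3]{SV}).
\end{remark}

\begin{corollary}\label{sharp}
Let $p\in(1,\infty)$.

(i) For $d\geq2$, property $(S_p)$ implies weak uniqueness for all
diffusion matrices if and only if $p\geq d+1$.

(ii) For $d\geq3$, property $(E_p)$ implies weak uniqueness for all
time-independent diffusion matrices if and only if $p\geq d$.
\end{corollary}

Before deriving the corollary we recall two facts from
\cite[Chapter 2]{Kr80}. First, any solution of \eqref{sde} satisfies
\begin{equation}\label{krylov}
E\int_0^\infty e^{-t}|f(t,x_t)|\,dt\leq N(d,\delta,p)\|f\|_{L_p},
\qquad p\geq d+1.
\end{equation}
If $f$ is independent of $t$, the same holds for $p\geq d$ with the
norm of $L_p(\bR^d)$. Hence It\^o's formula applies to functions from
$W^{1,2}_p$, $p\geq d+1$, and from $W^2_p(\bR^d)$, $p\geq d$. Second,
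let $\bS_\delta$-valued $a_k$ converge to $a$ almost everywhere, and
let $x^k_\cdot$ solve \eqref{sde} with $a_k$ in place of $a$. Then the
distributions of $x^k_\cdot$ are tight, and each limit point is the
distribution of a solution of \eqref{sde}.

The ``if'' parts of Corollary \ref{sharp} are classical. It\^o's formula
determines $E\int_0^\infty e^{-\lambda t}f(t_0+t,x_t)\,dt$ for large
$\lambda$. Thus the one-dimensional distributions are determined for
every starting point, and \cite[Section 6.2]{SV} gives weak uniqueness.
The ``only if'' parts are Theorems \ref{thmI} and \ref{thmII} with
$p_0=p$.

The next definition is that of \cite{Kr19}, with unmixed norms.

\begin{definition}
A function $G\geq0$, locally integrable on $[0,\infty)\times\bR^d$, is a
\emph{Green's function} of $L$ with pole at the origin if
\begin{equation}\label{green}
u(0,0)=-\int_0^\infty\!\!\int_{\bR^d}G\,Lu\,dxdt
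\qquad\text{for all }u\in C_0^\infty(\bR^{d+1}).
\end{equation}
It is \emph{$p$-good} if $G\in L_{p'}((0,T)\times\bR^d)$ for all
$T<\infty$.
\end{definition}

By \eqref{krylov} and It\^o's formula, for any solution of \eqref{sde}
starting from $(0,0)$ the measure $P(x_t\in dx)\,dt$ has a density, and
this density is a Green's function.

\begin{theorem}\label{thmG}
Let $(d+2)/2<p_0<d+1$. The matrix and the two solutions in Theorem
\ref{thmI} can be chosen so that the following holds. For each
$p\in((d+2)/2,p_0]$ the Green's function of the first solution is the
only $p$-good Green's function with pole at the origin. The Green's
function of the second solution is not $p$-good for any $p\in(1,p_0]$.
\end{theorem}

We treat the settings of Theorems \ref{thmI} and \ref{thmII} together
and call them Case I and Case II. Write $y=(y^0,\dots,y^d)=(t,x)$ and
$$
J=\{0,\dots,d\}\ \text{ in Case I},\qquad
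J=\{1,\dots,d\}\ \text{ in Case II},\qquad q=|J|.
$$
In both cases $q\geq3$ and $1<p_0<q$. Let $\bR^J$ be the space of the
variables $y^j$, $j\in J$. Functions and sets on $\bR^J$ are also
regarded as functions and cylinders in spaces of more variables.
Everything rests on the following theorem, which is proved in Sections
\ref{secC}--\ref{secN}.

\begin{theorem}\label{key}
There exist $\delta>0$, decreasing compact sets $\Sigma_k\subset\bR^J$
with $|\Sigma_k|\to0$, and functions $a_k,\nu_k,b_k$ on $\bR^J$,
$k\geq0$, with the following properties.

(a) The functions $a_k$, $a_k/\nu_k$, $b_k$ are Borel and
$\bS_\delta$-valued, and $a_k$, $\nu_k$ are smooth. The matrix $a_0$ is
the unit matrix. For $l\geq k$ we have $a_l=a_k$, $\nu_l=\nu_k$, and
$b_l=a_k/\nu_k$ outside $\Sigma_k$. In Case I, $a_k$ is diagonal and
$\nu_k=1$. In Case II, $D_ia_k^{ij}=0$.

(b) For each $p\in(1,p_0]$, all $a_k$ with $k$ large enough have
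property $(S_p)$, with $\lambda_0$ and $N$ independent of $k$.

(c) There is $g\in C_0^\infty(\bR^d)$ such that
$$
\inf_k|Eg(x^k_1)-Eg(\tilde x^k_1)|>0
$$
whenever $x^k_\cdot$ and $\tilde x^k_\cdot$ solve \eqref{sde}, starting
from $(0,0)$, with the matrices $a_k/\nu_k$ and $b_k$, respectively.
\end{theorem}

{\bf Proof of Theorems \ref{thmI} and \ref{thmII}.}
Outside the compact null set $\bigcap_k\Sigma_k$ the sequences $a_k$ and
$\nu_k$ locally stabilize. Call the limits $a$ and $\nu$. On the null
set let $a$ be the unit matrix and $\nu=1$. The structural properties
of $a$ follow from (a).

By dominated convergence, \eqref{est} passes from $a_k$ to $a$. If
$\lambda u_k-L_{a_k}u_k=f$, a subsequence of $u_k$ converges weakly in
$W^{1,2}_p$. Since $a_k\to a$ boundedly and almost everywhere, the limit
solves \eqref{pde}. This proves $(S_p)$. In Case II, apply \eqref{est}
to $u(x)\xi(t/R)$, with $\xi\in C_0^\infty(\bR)$, and let $R\to\infty$.
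This gives the elliptic estimate for $a_k$, uniformly in $k$. The
elliptic equation with smooth $a_k$ is solvable for large $\lambda$,
hence for all $\lambda\geq\lambda_0$ by the method of continuity. The
same passage to the limit now gives $(E_p)$.

Both $a_k/\nu_k$ and $b_k$ converge to $a/\nu$ almost everywhere. Along
a subsequence, $x^k_\cdot$ and $\tilde x^k_\cdot$ converge in
distribution to solutions $x_\cdot$ and $\tilde x_\cdot$ of the equation
with the matrix $a/\nu$. By (c), $Eg(x_1)\neq Eg(\tilde x_1)$. In Case I
this is the assertion. In Case II, $\nu$ is bounded and bounded away
from zero, so a time change puts the distributions of solutions for
$a/\nu$ and for $a$ in one-to-one correspondence
\cite[Section 6.5]{SV}. \qed

\medskip
{\bf Proof of Theorem \ref{thmG}.}
We keep the above notation and take $p\in((d+2)/2,p_0]$, so that
$W^{1,2}_p$ is embedded in the space of bounded continuous functions.
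For $f\in C_0^\infty$, a fixed large $\lambda$, and $u_k$ as above,
$$
\Big|E\int_0^\infty e^{-\lambda t}f(t,x^k_t)\,dt\Big|=|u_k(0,0)|
\leq N\|f\|_{L_p}.
$$
In the limit we see that the Green's function of $x_\cdot$ is $p$-good.

If $f=0$ for $t\geq T$, the same is true of $u_k$ by the maximum
principle, and hence of the solution $u$ of \eqref{pde}. For any
$p$-good $G$, approximation allows us to use $e^{-\lambda t}u$ in
\eqref{green}, which gives
$u(0,0)=\int_0^\infty\!\int Ge^{-\lambda t}f\,dxdt$. Therefore such a
$G$ is unique.

Finally, the Green's function of $\tilde x_\cdot$ is integrable over
each $(0,T)\times\bR^d$. If it were $p$-good for some $p\leq p_0$, it
would be $p_0$-good. Then $x_t$ and $\tilde x_t$ would have the same
distribution for almost all $t$, and by continuity for $t=1$, which is
false. \qed

\section{Preliminary results}

We use the following known result.

\begin{lemma}\label{onevar}
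Let $p\in(1,\infty)$, and let $a$ be Borel and $\bS_\delta$-valued.
Assume that $a$ is Lipschitz continuous, with constant $K_0$, in all the
coordinates $t,x^1,\dots,x^d$ except possibly one. Then $(S_p)$ holds
with $N=N(d,p,\delta)$ and $\lambda_0=\lambda_0(d,p,\delta,K_0)$. The
same is true if first-order terms with coefficients bounded by $K_0$
are added to $L$. In particular,
\begin{equation}\label{onevarest}
\|\partial_tu\|_{L_p}+\|D^2u\|_{L_p}\leq
N(d,p,\delta)\|Lu\|_{L_p}+N(d,p,\delta,K_0)\|u\|_{L_p}.
\end{equation}
\end{lemma}

If the exceptional coordinate is $t$, see \cite{Kr07}. If it is a space
coordinate, see \cite{KK} for $p\geq2$ and \cite{Do1,Do2} for all $p$.
That the constant in \eqref{est} does not depend on $K_0$ is seen by a
parabolic dilation.

A \emph{cell} is a subset of $\bR^J$ of the form $(t_1,t_2)\times B$ in
Case I and $B$ in Case II, where $B$ is an open ball in $\bR^d$. Put
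$\Pi=(0,1)\times\bR^d$.

\begin{lemma}\label{piecewise}
Let a diffusion matrix $b$ be constant on each of finitely many cells
with disjoint closures. Outside them let it coincide with a smooth
diffusion matrix having bounded derivatives. Then for any
$g\in C_0^\infty(\bR^d)$ there is $u\in W^{1,2}_{d+1}(\Pi)$ with
$L_bu=0$ and $u(1,\cdot)=g$. Moreover, $Eg(x_1)=u(0,0)$ for any solution
of \eqref{sde} with the matrix $b$ starting from $(0,0)$.
\end{lemma}

\begin{proof}
Divide $(0,1)$ into finitely many intervals on each of which the
sections of the cells do not depend on $t$. On one such interval $b$ is
smooth, except for jumps across finitely many fixed disjoint spheres.
Near a point of a sphere, a smooth change of the space variables
flattens the sphere and produces an operator covered by Lemma
\ref{onevar}. A partition of unity and the method of continuity then
solve the Cauchy problem in $W^{1,2}_{d+1}$ on this interval, for any
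terminal value which is the trace of a $W^{1,2}_{d+1}$-function. We do
this on the intervals successively, starting from $t=1$. The last
assertion is It\^o's formula.
\end{proof}

We turn to the algebraic part of the construction. Let $e_j$ be the
basis vectors of $\bR^J$ and $\one=\sum_{j\in J}e_j$. A \emph{state} is
a pair $z=(m,n)$ of vectors from $(0,\infty)^J$. It is \emph{balanced}
if $n$ is a multiple of $m$. A \emph{splitting of $z$ in the direction}
$i\in J$ is a representation by two states
$$
z=\theta z'+(1-\theta)z'',\qquad 0<\theta<1,
$$
such that $m,m',m''$ have the same $i$th coordinate, and so do
$n,n',n''$. The child $z'$ is given the \emph{fraction} $\theta$ and the
\emph{cost}
\begin{equation}\label{cost}
c=1+\max_j|m'^{\,j}-m^j|/m^i .
\end{equation}
The child $z''$ has the fraction $1-\theta$, and its cost is defined in
the same way. In a tree of successive splittings we denote by
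$(m_v,n_v)$, $\theta_v$, $c_v$ the state, the fraction, and the cost at
a node $v$. Given $H>0$, the states $(\one,\mu(\one+He_i))$ with $\mu>0$
and $i\in J$ are called \emph{standard}.

\begin{lemma}\label{tree}
There is $H>0$ such that a standard state is the root of a finite tree
of splittings with the following properties. Every leaf is balanced or
standard. Every node which is not a leaf has a standard leaf among its
descendants. Finally,
\begin{equation}\label{gain}
\sum_{\text{\rm standard leaves }w}\ \prod_{v}\theta_vc_v^{p_0}<1,
\end{equation}
where the product is over the path from the root (excluded) to $w$
(included).
\end{lemma}

\begin{proof}
Permuting the coordinates and multiplying all $n$'s by a constant
preserve fractions and costs. So we may number $J$ as $\{1,\dots,q\}$
and start from $z_0=(\one,2(\one+He_q))$. Let $H\geq1$. Since $p_0<q$,
we can fix $K\geq2$ with $8^{p_0}K^{p_0-q}<1$. Put $\kappa=1/(2K)$.

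\emph{The main branch.} Define
$$
\alpha_0=\one,\qquad\alpha_1=(1,\kappa,\dots,\kappa,1),\qquad
\alpha_2=\dots=\alpha_{q-1}=(\kappa,\dots,\kappa,1).
$$
For $1\leq i\leq q-1$ we have $\alpha_i^i=\alpha_{i-1}^i$ and
$\alpha_i\leq\alpha_{i-1}$ coordinatewise. Let $\xi_0=\one+2He_q$, and
obtain $\xi_i$ from $\xi_{i-1}$ by multiplying all coordinates except
the $i$th by $K$. Then $\xi_{i-1}^i=K^{i-1}$. Put
$$
z_i=(\alpha_i,\alpha_i+\xi_i),\qquad
\beta_i=\frac{K\alpha_{i-1}-\alpha_i}{K-1},\qquad
s_i=(\beta_i,\beta_i+K^{i-1}e_i).
$$
For $1\leq i\leq q-1$,
$$
z_{i-1}=K^{-1}z_i+(1-K^{-1})s_i
$$
is a splitting in the direction $i$. The second component of $z_{q-1}$
is $(\kappa\gamma,\dots,\kappa\gamma,\Gamma)$, where
$$
\gamma=1+2K^{q-1},\qquad\Gamma=1+(1+2H)K^{q-1}.
$$
For $\mu=\Gamma/(1+H)$ we have $\mu\leq2K^{q-1}<\gamma<\Gamma$. Hence
$$
\theta:=\kappa\,\frac{\Gamma-\gamma}{\Gamma-\mu}\in(0,\kappa),\qquad
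\kappa':=\frac{\kappa-\theta}{1-\theta}>0.
$$
With $\beta=(\kappa',\dots,\kappa',1)$ one checks directly that
$$
z_{q-1}=\theta\,(\one,\mu(\one+He_q))+(1-\theta)(\beta,\Gamma\beta).
$$
This is a splitting in the direction $q$ into a standard state and a
balanced one.

Along this branch the product of the fractions is at most
$K^{1-q}\kappa=K^{-q}/2$. The first and the last costs are at most $2$,
the cost of $z_2$ is $1/\kappa=2K$, and the others equal $1$. So the
branch contributes at most $(8K)^{p_0}K^{-q}/2<1/2$ to \eqref{gain}.

\emph{The side branches.} Let $j\neq i$, $\tau>0$, and let $m'$ be a
positive vector with $m'^{\,j}=m^j$. If $\theta\in(0,1)$ is so small
that $m''=(m-\theta m')/(1-\theta)$ is positive, then
\begin{equation}\label{move}
(m,m+\tau e_i)=\theta\,(m',m'+\theta^{-1}\tau e_i)+(1-\theta)(m'',m'')
\end{equation}
is a splitting in the direction $j$ whose second child is balanced.

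Since $q\geq3$, we can choose distinct $j,l\neq i$. Apply \eqref{move} to
$s_i$ in the direction $j$, with $m'=\one+(\beta_i^j-1)e_j$ and a small
fraction $\theta_1$ independent of $H$. Then apply it to the first
child in the direction $l$, with $m'=\one$ and the fraction
$\theta_2=K^{i-1}/(\theta_1H)$. This is allowed for large $H$, and it
leads to the standard state $(\one,\one+He_i)$. The costs on the path
from the root to this leaf do not depend on $H$, and the product of the
fractions is at most $K^{i-1}/H$. Hence for large $H$ the $q-1$ side
branches together contribute less than $1/2$.
\end{proof}

\begin{remark}
The vectors $m$ and $n$ will describe the same coefficients, multiplied
by two different invariant densities. On the main branch, of relative
volume about $K^{-q}$, the vector $m$ returns to $\one$, while $n$ grows
by a factor of order $K^{q-1}$. The second derivatives of solutions are
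amplified there by at most $8K$. This is why the threshold is $p=q$.
\end{remark}

Start from the root $o$ with the state $(\one,\one+He_d)$. Attach a
permuted and rescaled copy of the tree of Lemma \ref{tree} to it, then
to each standard leaf, and so on indefinitely. We get an infinite tree
all of whose leaves are balanced. The other nodes are called
\emph{active}, and $V_k$ is the finite set of active nodes of generation
$k$. The quantities $m_v$, $\theta_v$, $c_v$, and $n_v/|n_v|$ take only
finitely many values.

\begin{corollary}\label{weights}
There are $\rho\in(0,1)$ and numbers $\omega_v>0$, taking finitely many
values, such that for all active $v$ and all $p\in[0,p_0]$
\begin{equation}\label{omega}
\sum_{\text{\rm active children $w$ of }v}\theta_wc_w^p\,\omega_w
\leq\rho\,\omega_v.
\end{equation}
\end{corollary}

\begin{proof}
As $c_w\geq1$, it suffices to take $p=p_0$. In the finite tree put
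$\omega=1$ at the standard leaves and define $\omega$ at the inner
nodes, moving towards the root, by equality in \eqref{omega}. By
\eqref{gain}, the value at the root is at most $1$ if $\rho$ is close to
$1$. Replace this value by $1$, and use these weights in every copy.
\end{proof}

\section{Construction of the coefficients}\label{secC}

Put $\cD_0=\partial_t$ and $\cD_j=D_{jj}$ (no summation) for $j\geq1$. We
construct inductively smooth functions $\sfm_k:\bR^J\to(0,\infty)^J$,
smooth symmetric $d\times d$ matrix-valued functions $r_k$, and sets
$U_v\subset\bR^J$ for the nodes $v$ of generation $k$. Each $U_v$ is a
finite union of cells, the cells of one generation have disjoint
closures, and
\begin{equation}\label{frozen}
\sfm_k=m_v,\qquad r_k=0\qquad\text{on }U_v.
\end{equation}
We write $\Omega_k=\bigcup_{v\in V_k}U_v$. To begin with, $\sfm_0=\one$,
$r_0=0$, and $U_o$ is a cell containing the origin.

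The passage from $k$ to $k+1$ involves two small parameters $\sigma$ and
$\eps$. Let $v\in V_k$ be split in the direction $i$ into $v'$ and
$v''$. Put $\theta=\theta_{v'}$ and $\dot m_v=m_{v'}-m_{v''}$, so that
$\dot m_v^i=0$.

By mollifying a step function we obtain a smooth $1$-periodic function
$\psi_v$ with zero mean and values in $[-\theta,1-\theta]$, which equals
$1-\theta$ on an open interval $I_{v'}$ and $-\theta$ on an open
interval $I_{v''}$. We take $|I_w|<\theta_w$ for $w=v',v''$. Take also
$\zeta_v\in C_0^\infty(U_v)$ with $0\leq\zeta_v\leq1$, and let
$U_v^\circ$ be the interior of $\{\zeta_v=1\}$. Given $\sigma$, we choose
these functions so that
$$
|U_v\setminus U_v^\circ|+(1-|I_{v'}|-|I_{v''}|)\,|U_v|<\sigma.
$$
For $\eps>0$ put $\psi_v^\eps(y)=\psi_v(y^i/\eps)$ and
$\Lambda_w=\{y:y^i/\eps\in I_w+\bZ\}$, and define
$$
\sfm_{k+1}=\sfm_k+\sum_{v\in V_k}\zeta_v\psi_v^\eps\,\dot m_v.
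$$
On $U_v$ this function takes values in the segment $[m_{v'},m_{v''}]$,
and it equals $m_w$ on $U_v^\circ\cap\Lambda_w$. The measure of the
latter set tends to $|I_w||U_v^\circ|$ as $\eps\downarrow0$. So for small
$\eps$ Vitali's covering theorem provides finite unions $U_w$ of cells
with disjoint closures such that
\begin{equation}\label{fill}
\overline{U_w}\subset U_v^\circ\cap\Lambda_w,\qquad
|U_w|\leq\theta_w|U_v|,\qquad
|U_v\setminus(U_{v'}\cup U_{v''})|\leq\sigma.
\end{equation}

Let $\Theta_v$ be the $\eps$-periodic function of $y^i$ with zero mean
such that $\cD_i\Theta_v=\psi_v^\eps$. Both $\Theta_v$ and its gradient
in $x$ are $O(\eps)$.

In Case I we put $r_{k+1}=0$. In Case II we put $\Phi=\zeta_v\Theta_v$
and, with no summation in $i$,
$$
B_v=\sum_{j\neq i}\dot m_v^j\big[D_{ii}\Phi\,e_j\otimes e_j
+D_{jj}\Phi\,e_i\otimes e_i
-D_{ij}\Phi\,(e_i\otimes e_j+e_j\otimes e_i)\big].
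$$
This matrix is divergence free. The difference
$B_v-\zeta_v\psi^\eps_v\diag\dot m_v$ is $O(\eps)$ and vanishes wherever
$\zeta_v$ is locally constant. We obtain $r_{k+1}$ by adding these
differences, for all $v\in V_k$, to $r_k$. Then \eqref{frozen} holds for
generation $k+1$. We take $\eps$ so small that
$|r_{k+1}-r_k|\leq2^{-k-2}\min_{w,j}m_w^j$.

The choices are made in the following order: $\sigma$, then $\zeta_v$
and $\psi_v$, then $\eps$, then $U_w$. Sections \ref{secE} and
\ref{secN} add finitely many requirements at each step. Each of them
says that $\sigma$ or $\eps$ is small enough in terms of the earlier
choices, so they are compatible.

For $n\in(0,\infty)^J$ put $\sfA(n)=\diag(n^1,\dots,n^d)/n^{j_*}$, where
$j_*=\min J$. Define
\begin{align*}
&a_k=\sfA(\sfm_k),&&\nu_k=1&&\text{in Case I},\\
&a_k=\diag\sfm_k+r_k,&&\nu_k=\sfm_k^1&&\text{in Case II}.
\end{align*}
Let $b_k=\sfA(n_v)$ on $U_v$ for $v\in V_k$, and $b_k=a_k/\nu_k$ outside
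$\Omega_k$. At a balanced node $\sfA(n_v)=\sfA(m_v)$. Therefore, for
\emph{all} nodes $v$ of generation $k$,
\begin{equation}\label{onU}
a_k/\nu_k=\sfA(m_v),\qquad b_k=\sfA(n_v)\qquad\text{on }U_v.
\end{equation}

There are only finitely many $m_v$ and $\sfA(n_v)$, so all these matrices
belong to one $\bS_\delta$. By \eqref{fill} and \eqref{omega} with $p=0$
we have $|\Omega_k|\leq N\rho^k$. Hence assertion (a) of Theorem
\ref{key} holds with $\Sigma_k=\overline{\Omega_k}$.

\section{Proof of Theorem \ref{key} (b)}\label{secE}

To obtain the terms with $\lambda$ in \eqref{est} by Agmon's method, we
add one more space variable $y^{d+1}$. In this section functions $u$ are
defined on $\bR^{d+2}$,
$$
\cD u=(\cD_0u,\dots,\cD_{d+1}u),\qquad|\cD u|=\sum_j|\cD_ju|,
$$
$\|\cdot\|$ is the norm in $L_p(\bR^{d+2})$, and $\|\cdot\|_U$ is the
$L_p$-norm over the cylinder with base $U\subset\bR^J$. By the
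Calder\'on--Zygmund inequality, $\|D^2u\|\leq N\|\cD u\|$.

We extend the vectors $m_v$ and $\sfm_k$ by setting $m^0=1$ in Case II,
and $m^{d+1}=m^0$ in both cases. This does not affect the costs
\eqref{cost}. Put
$$
M_ku=\sfm_k\cdot\cD u+r_k^{ij}D_{ij}u
=\sfm_k^0\,(L_{a_k}u+\cD_{d+1}u).
$$
Constants denoted by $N$ depend only on $d$, $p$, and the tree of Lemma
\ref{tree}.

The next lemma removes one scale of oscillation.

\begin{lemma}\label{step}
Let $p\in(1,\infty)$, $\tau>0$, $v\in V_k$, and let $\zeta_v,\psi_v$ be
fixed. For all sufficiently small $\eps$, and for any choice of the sets
$U_w$, the following is true. For each $u\in W^{1,2}_p(\bR^{d+2})$ there
is $\bar u\in W^{1,2}_p(\bR^{d+2})$, equal to $u$ outside $U_v$, such
that, with $f=M_{k+1}u$ and $X=\|\cD u\|$,
\begin{align}
\|u-\bar u\|&\leq\tau X,\label{s1}\\
\|M_k\bar u\|_{U_v}&\leq\sum_w\theta_w^{1/p'}\|f\|_{U_w}
+2\|f\|_{U_v\setminus\Omega_{k+1}}+\tau X,\label{s2}\\
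\|\cD u\|_{U_w}&\leq c_w\theta_w^{1/p}\|\cD\bar u\|_{U_v}
+N\|f\|_{U_v}+\tau X,\label{s3}\\
\|\cD u\|_{U_v}&\leq N\|\cD\bar u\|_{U_v}+N\|f\|_{U_v}+\tau X.\label{s4}
\end{align}
Here $w$ runs over the active children of $v$.
\end{lemma}

\begin{proof}
Let $i$ be the direction of the splitting. We drop the index $v$ in
$U_v,\zeta_v,\psi_v,\dot m_v$ and put $h=\eps^{1/7}$. We write
$g_1\approx g_2$ if $\|g_1-g_2\|\leq N_1hX$, where $N_1$ may depend on
$\zeta$, $\psi$, $p$, but not on $u$ or $h$. On the whole space put
$$
m=m_v+\zeta\psi^\eps\dot m,\qquad f^\circ=m\cdot\cD u.
$$
Since $r_{k+1}=O(\eps)$ on $U$, we have $f^\circ1_U\approx f1_U$.

\emph{Step 1. Mollifiers.} Fix an even nonnegative
$\eta\in C_0^\infty(-1,1)$ with unit integral. Let $S_j^s$ be the
convolution in $y^j$ with $\ell^{-1}\eta(\cdot/\ell)$, where $\ell=s^2$
for $j=0$ and $\ell=s$ otherwise. These are commuting contractions in
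$L_p$, and
\begin{equation}\label{moll}
\|g-S_j^sg\|\leq s^2\|\cD_jg\|,\qquad
\|\cD_jS_j^sg\|\leq Ns^{-2}\|g\|.
\end{equation}
Put
$$
S=\prod_{j\neq i}S_j^h,\qquad P=S_i^{h^2},\qquad Q=S_i^{h^3}.
$$
The kernels of $P$ and $Q$ have width at least $h^6$, whereas
$\Lambda_w$ has period $h^7$. Since $|I_w|<\theta_w$, for small $h$ we
have $P1_{\Lambda_w}\leq\theta_w$ and $Q1_{\Lambda_w}\leq\theta_w$.
H\"older's inequality then gives
\begin{equation}\label{layers}
\|P(g1_{\Lambda_w})\|\leq\theta_w^{1/p'}\|g\|,\qquad
\|1_{\Lambda_w}Qg\|\leq\theta_w^{1/p}\|g\|.
\end{equation}

Fix $\chi\in C_0^\infty(U)$, $0\leq\chi\leq1$, equal to $1$ in a
neighborhood of $\supp\zeta$, and define
$$
\hat u=PSu,\qquad\bar u=u+\chi(\hat u-u).
$$
For small $h$, the values of our convolutions on $\supp\chi$ involve
only points of $U$. For $g=u-Su$ and for $g=u-\hat u$ we have
$\|g\|\leq Nh^2X$ by \eqref{moll}, and $\|\cD g\|\leq2X$. By
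interpolation, $\|Dg\|\leq NhX$. This gives \eqref{s1}, and also
\begin{equation}\label{cut}
\cD(\chi g)\approx\chi\cD g\qquad\text{for }g=u-Su,\quad g=u-\hat u.
\end{equation}

\emph{Step 2. Averaging the equation.} The function $m$ is Lipschitz
continuous in all $y^j$, $j\neq i$, uniformly in $\eps$. Hence
\begin{equation}\label{comm}
m\cdot\cD Su\approx Sf^\circ.
\end{equation}
For $j\neq i$ let $g_j=\cD_jSu$. By \eqref{moll},
$$
\|\cD_ig_j\|=\|\cD_jS\cD_iu\|\leq Nh^{-2}X.
$$
Using \eqref{moll} once more, we get
\begin{equation}\label{slow}
\cD_jSu\approx Pg_j=\cD_j\hat u,\qquad j\neq i.
\end{equation}
With $\partial_i=\partial/\partial y^i$ we also have
$\|\partial_ig_j\|\leq Nh^{-2}X$ (by interpolation if $i\geq1$). Write
$\psi^\eps=\eps\,\partial_i\Psi$, where $\Psi$ is a function of $y^i$
bounded uniformly in $\eps$. The norm of the operator $\partial_iP$ is
at most $Nh^{-4}$, so
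$$
P(\psi^\eps\zeta g_j)=\eps\,\partial_iP(\Psi\zeta g_j)
-\eps P\big(\Psi\,\partial_i(\zeta g_j)\big)\approx0.
$$
Since $\dot m^i=0$, it follows that $P((m-m_v)\cdot\cD Su)\approx0$.
Together with \eqref{comm} this yields
\begin{equation}\label{hom}
m_v\cdot\cD\hat u=P(m_v\cdot\cD Su)\approx PSf^\circ.
\end{equation}

On $U$ we have $M_k=m_v\cdot\cD$, and $m=m_v$ wherever $\chi\neq1$. By
\eqref{cut} and \eqref{hom},
$$
1_UM_k\bar u\approx(1-\chi)f1_U+\chi SP(f1_U).
$$
The first term on the right vanishes on the sets $U_w$. In the second we
decompose $U$ into the sets $U_w$ and $U\setminus\Omega_{k+1}$, and use
the first inequality in \eqref{layers}. This proves \eqref{s2}.

\emph{Step 3. Recovering $\cD u$.} By \eqref{cut} and \eqref{comm},
$$
m\cdot\cD\big(\chi(u-Su)\big)\approx\chi(f^\circ-Sf^\circ).
$$
Estimate \eqref{onevarest} applies to the operator $(m\cdot\cD)/m^0$
with $K_0$ independent of $\eps$. As $\|u-Su\|\leq Nh^2X$, we obtain
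\begin{equation}\label{high}
\|\chi\cD(u-Su)\|\leq N\|f\|_U+N_1hX.
\end{equation}
Here $N$ does not depend on $\zeta$ or $\psi$.

Next, by \eqref{slow} all components of $\cD(Su-\hat u)$ other than the
$i$th are $\approx0$. For the $i$th we use $m^i=m_v^i$, \eqref{comm},
and \eqref{hom}:
$$
m_v^i\,\cD_i(Su-\hat u)\approx m\cdot\cD(Su-\hat u)
\approx Sf^\circ-PSf^\circ-(m-m_v)\cdot\cD\hat u.
$$
By \eqref{cut},
$$
\cD u\approx\cD\bar u+\chi\cD(u-Su)+\chi\cD(Su-\hat u).
$$
Also, $\chi=1$ and $\hat u=\bar u$ near the support of $m-m_v$.
Combining these relations with \eqref{high}, we arrive at
\begin{equation}\label{corr}
\cD u=\cD\bar u-\frac{(m-m_v)\cdot\cD\bar u}{m_v^i}\,e_i+\cR,\qquad
\|\cR\|\leq N\|f\|_U+N_1hX.
\end{equation}
This implies \eqref{s4}.

On $U_w$ we have $m=m_w$, so \eqref{corr} and \eqref{cost} give
$|\cD u|\leq c_w|\cD\hat u|+|\cR|$ there. By \eqref{moll},
$\|\cD_i\cD\hat u\|\leq Nh^{-4}X$, and hence
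$\cD\hat u\approx Q\cD\hat u$. For small $h$ we have
$Q\cD\hat u=Q(1_U\cD\bar u)$ on $U_w$. Now the second inequality in
\eqref{layers} yields \eqref{s3}.
\end{proof}

We can now state the requirement on $\eps$. Put
$p_s=1+(p_0-1)2^{-s}$, $s\geq0$. The coefficients of $M_k$ are smooth and
are known before the step from $k$ to $k+1$ is made. By
\eqref{onevarest} we can choose $R_k\geq R_{k-1}$, with $R_{-1}=1$, such
that
\begin{equation}\label{base}
\|\cD u\|\leq N\|M_ku\|+R_k\|u\|\qquad\text{for }p=p_0,\dots,p_k.
\end{equation}
We require $\eps$ at this step to be so small that Lemma \ref{step}
holds for all $v\in V_k$ and $p=p_0,\dots,p_k$ with
$$
\tau=2^{-k}/(R_k|V_k|).
$$

\begin{theorem}\label{uniform}
For $p=p_s$, $s\geq0$, there are $l_0$ and $N'$ such that for all
$k>l_0$ and $u\in W^{1,2}_p(\bR^{d+2})$
\begin{equation}\label{unif}
\|\cD u\|\leq N\|M_ku\|+N'\|u\|.
\end{equation}
\end{theorem}

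\begin{proof}
Let $s\leq l_0<k$, where $l_0$ will be fixed at the end. The constants
$N$ below do not depend on $l_0$ or $k$. Put $u_k=u$. For
$l=k-1,\dots,l_0$, obtain $u_l$ from $u_{l+1}$ by replacing it in each
$U_v$, $v\in V_l$, with the function given by Lemma \ref{step}. Let
$f_l=M_lu_l$ and $f=f_k$. Outside $\Omega_l$ we have $u_l=u$ and
$f_l=f$. Introduce
$$
X=\max_{l_0\leq l\leq k}\|\cD u_l\|,\qquad
E_l=\|f\|_{\Omega_l\setminus\Omega_{l+1}},
$$
$$
A_l=\Big(\sum_{v\in V_l}\omega_v\|\cD u_l\|_{U_v}^p\Big)^{1/p},\qquad
F_l=\Big(\sum_{v\in V_l}\omega_v^{1-p}\|f_l\|_{U_v}^p\Big)^{1/p}.
$$
The last two quantities are comparable to $\|\cD u_l\|_{\Omega_l}$ and
$\|f_l\|_{\Omega_l}$.

By H\"older's inequality and \eqref{omega} with exponent $0$, for any
numbers $x_w\geq0$ attached to the active children of $v$,
$$
\omega_v^{-1/p'}\sum_w\theta_w^{1/p'}x_w\leq
\rho^{1/p'}\Big(\sum_w\omega_w^{1-p}x_w^p\Big)^{1/p}.
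$$
So \eqref{s2} and Minkowski's inequality give, for $l_0\leq l<k$,
\begin{equation}\label{r1}
F_l\leq\rho^{1/p'}F_{l+1}+N(E_l+2^{-l}X).
\end{equation}
Observe that $\|f_{l+1}\|_{\Omega_l}\leq NF_{l+1}+E_l$. Therefore
\eqref{s3} and \eqref{omega} give
\begin{equation}\label{r2}
A_{l+1}\leq\rho^{1/p}A_l+N(F_{l+1}+E_l+2^{-l}X),
\end{equation}
and \eqref{s4} gives
\begin{equation}\label{r3}
\|\cD u\|_{\Omega_l\setminus\Omega_{l+1}}
\leq N(A_l+F_{l+1}+E_l+2^{-l}X).
\end{equation}

Put $Y=\|f\|+2^{-l_0}X$ and note that
$F_k^p+\sum_{l<k}E_l^p\leq N\|f\|^p$. We take $\ell_p$-norms with respect
to $l$, first in \eqref{r1} and then in \eqref{r2}. Since $\rho<1$, we
find
$$
\sum_{l=l_0}^kF_l^p\leq NY^p,\qquad
\sum_{l=l_0}^kA_l^p\leq N(A_{l_0}+Y)^p.
$$
For $l_0\leq j\leq k$,
$$
\|\cD u_j\|^p=\|\cD u_{l_0}\|^p_{\bR^J\setminus\Omega_{l_0}}
+\sum_{l=l_0}^{j-1}\|\cD u\|^p_{\Omega_l\setminus\Omega_{l+1}}
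+\|\cD u_j\|^p_{\Omega_j}.
$$
In view of \eqref{r3}, we conclude that
$X\leq N(\|\cD u_{l_0}\|+Y)$.

It remains to estimate $\cD u_{l_0}$. We have
$\|f_{l_0}\|\leq\|f\|+NF_{l_0}\leq NY$. By \eqref{s1} and the choice of
$\tau$, $R_{l_0}\|u_{l_0}-u\|\leq2^{1-l_0}X$. Thus \eqref{base} gives
$\|\cD u_{l_0}\|\leq NY+R_{l_0}\|u\|$, and
$$
X\leq N_2\big(\|f\|+R_{l_0}\|u\|+2^{-l_0}X\big)
$$
with $N_2$ independent of $l_0$ and $k$. Since $X<\infty$, it suffices to
fix $l_0\geq s$ with $N_22^{-l_0}\leq1/2$.
\end{proof}

{\bf Proof of Theorem \ref{key} (b).}
First let $p=p_s$ and $k>l_0$. Following Agmon (see \cite{Kr08}), we
apply \eqref{unif} to the real and imaginary parts of
$$
u(t,x)\,\xi(y^{d+1})\exp\big(\sqrt{-\lambda}\,y^{d+1}\big),
$$
where $u\in W^{1,2}_p$, $\lambda>0$, and $\xi\in C_0^\infty(\bR)$ is a
fixed nonzero function. This gives
$$
\lambda\|u\|_{L_p}+\|\partial_tu\|_{L_p}+\|D^2u\|_{L_p}\leq
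N\|\lambda u-L_{a_k}u\|_{L_p}+N''(1+\sqrt\lambda)\|u\|_{L_p},
$$
with $N''$ independent of $k$. For $\lambda\geq\lambda_0$, where
$\lambda_0$ is independent of $k$, the last term is absorbed. The term
with $Du$ is estimated by interpolation, and we get \eqref{est}. By
Lemma \ref{onevar} the equation with $a_k$ is solvable for large
$\lambda$. By the method of continuity it is solvable for all
$\lambda\geq\lambda_0$.

Now let $p\in(p_s,p_0)$, and let $k$ and $\lambda$ be admissible for
both $p_s$ and $p_0$. For $f\in C_0^\infty$ the solutions in
$W^{1,2}_{p_s}$ and $W^{1,2}_{p_0}$ coincide: by interior regularity
both are smooth and bounded, so the maximum principle applies. Apply the
Riesz--Thorin theorem to the map
$$
f\mapsto(\lambda u,\sqrt\lambda Du,D^2u,\partial_tu).
$$
It yields solvability in $W^{1,2}_p$, and also \eqref{est} for
$u\in C_0^\infty$, with constants independent of $k$. By density,
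\eqref{est} holds on $W^{1,2}_p$. Since $p_s\downarrow1$, this covers
all $p\in(1,p_0]$. \qed

\section{Proof of Theorem \ref{key} (c)}\label{secN}

In this section all solutions of \eqref{sde} start from $(0,0)$, and
$\cD=(\cD_0,\dots,\cD_d)$. For the unit matrix $a_0/\nu_0$ the last
coordinate of $x_1$ has second moment $2$. The matrix $b_0$ is the unit
matrix plus $H1_{U_o}e_d\otimes e_d$, so for it the second moment equals
$$
2+2HE\int_0^11_{U_o}(t,x_t)\,dt>2.
$$
Hence there is $g\in C_0^\infty(\bR^d)$ for which the two values of
$Eg(x_1)$ differ. Denote the absolute value of their difference by
$\gamma_0>0$.

All the matrices $a_k/\nu_k$ and $b_k$ satisfy the assumptions of Lemma
\ref{piecewise}. For such a matrix $b$ the number $\cE(b)=Eg(x_1)$ does
not depend on the choice of the solution. The next lemma is an
application of the perturbed test function method \cite{Ev}.

\begin{lemma}\label{stable}
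If at the step from $k$ to $k+1$ first $\sigma$ and then $\eps$ are
taken small enough, then
$$
|\cE(b_{k+1})-\cE(b_k)|\leq2^{-k-3}\gamma_0,\qquad
|\cE(a_{k+1}/\nu_{k+1})-\cE(a_k/\nu_k)|\leq2^{-k-3}\gamma_0.
$$
\end{lemma}

\begin{proof}
We prove the first inequality. In view of \eqref{onU}, the second is
proved in the same way with $m$ in place of $n$. For $n\in(0,\infty)^J$
put $\hat n=(n^{j_*},n^1,\dots,n^d)$. Then $\hat n$ is linear in $n$, and
$L_{\sfA(n)}=(\hat n\cdot\cD)/\hat n^0$.

Let $u$ be the function from Lemma \ref{piecewise} for $b_k$. The space
$W^{1,2}_{d+1}(\Pi)$ is embedded in the space of bounded continuous
functions on $\overline\Pi$. So, given $\tau>0$, we can find
$\phi\in C_0^\infty(\bR^{d+1})$ with
$$
\sup_{\overline\Pi}|\phi-u|+\|L_{b_k}\phi\|_{L_{d+1}(\Pi)}\leq\tau.
$$
For $v\in V_k$, split in the direction $i$, put
$$
\phi_v=-\frac{(\hat n_{v'}-\hat n_{v''})\cdot\cD\phi}{n_v^i},
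\qquad\text{and let}\qquad
\tilde\phi=\phi+\sum_{v\in V_k}\Theta_v\zeta_v\phi_v.
$$
Below, the constants in $O(\eps)$ may depend on $\phi$, $\zeta_v$,
$\psi_v$. On $U_v$ we have $\tilde\phi=\phi+O(\eps)$,
$$
\cD\tilde\phi=\cD\phi+\zeta_v\psi_v^\eps\phi_v\,e_i+O(\eps),
$$
and the mixed space derivatives of $\tilde\phi-\phi$ are $O(\eps)$. We
estimate $L_{b_{k+1}}\tilde\phi$ on three sets.

Outside $\Omega_k$ it equals $L_{b_k}\phi$.

Let $w$ be either child of $v\in V_k$. On $U_w$ we have $\zeta_v=1$,
$n_w^i=n_v^i$, and $n_w=n_v+\psi_v^\eps(n_{v'}-n_{v''})$. Hence
$$
\hat n_w\cdot\cD\tilde\phi
=\hat n_w\cdot\cD\phi+n_v^i\psi_v^\eps\phi_v+O(\eps)
=\hat n_v\cdot\cD\phi+O(\eps).
$$
By \eqref{onU}, this implies that
$|L_{b_{k+1}}\tilde\phi|\leq N|L_{b_k}\phi|+O(\eps)$ on $U_w$, where $N$
depends only on the tree.

The rest of $\Omega_k$ has measure at most $\sigma|V_k|$ by
\eqref{fill}. There $|L_{b_{k+1}}\tilde\phi|\leq N(\phi)+O(\eps)$, where
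$N(\phi)$ does not depend on $\zeta_v$ or $\psi_v$.

Now apply It\^o's formula to $\tilde\phi(t,x_t)$, where $x_\cdot$ solves
the equation with $b_{k+1}$, and use \eqref{krylov}. We obtain
\begin{align*}
|\cE(b_{k+1})-u(0,0)|&\leq2\sup_{\overline\Pi}|\tilde\phi-u|
+N\|L_{b_{k+1}}\tilde\phi\|_{L_{d+1}(\Pi)}\\
&\leq N\tau+N(\phi)\,(\sigma|V_k|)^{1/(d+1)}+O(\eps).
\end{align*}
Since $u(0,0)=\cE(b_k)$, it remains to choose $\tau$, then $\sigma$, and
then $\eps$ small enough.
\end{proof}

We impose the requirements of Lemma \ref{stable} at every step. Each of
the sequences $\cE(b_k)$ and $\cE(a_k/\nu_k)$ then stays within
$\gamma_0/4$ of its initial term, so
$$
|\cE(b_k)-\cE(a_k/\nu_k)|\geq\gamma_0/2\qquad\text{for all }k.
$$
This is assertion (c), and the proof of Theorem \ref{key} is complete.
\qed

\end{document}
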